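\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\st}[1]{#1/{\sim}}

\begin{document}

\title[Complete resolutions and recollements]{Complete resolutions and a short proof of Gillespie's recollement theorem}
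\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that three suitably related injective cotorsion pairs in an abelian category with enough injectives determine two Quillen equivalences and a recollement. Conversely, every recollement of the homotopy category of an injective cotorsion pair arises in this way. We give a short proof of the whole theorem. One computation with complete injective resolutions identifies special preenvelopes with monic reflections modulo injectives. Read in one direction this yields the recollement, and read in the other it yields the converse. The Quillen equivalences follow from the recollement.
\end{abstract}

\maketitle

\section{Introduction}

Becker~\cite{becker} obtained Krause's recollement $K_{ex}(Inj)\to K(Inj)\to\mathcal{D}(R)$ of~\cite{krause} by localizing abelian model structures. Gillespie~\cite{gillespie} isolated the relation between three cotorsion pairs that makes this work, and included a converse which he credits to his referee. The purpose of this paper is to give a simpler proof of the resulting correspondence.

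\subsection{Recollements and injective cotorsion pairs}

The following is the main theorem of~\cite{gillespie}, in the detailed form of Theorem~4.6 and Corollary~4.16 there. For a cotorsion pair $\M_i=(\W_i,\F_i)$ we write $X\to E_iX$ for a special $\F_i$-preenvelope and $C_iX\to X$ for a special $\W_i$-precover. The relation $\sim$ identifies maps whose difference factors through an injective, and $\M_1/\M_i$ is Becker's right localization, recalled in Proposition~\ref{prop-becker}.

\begin{them}[Gillespie]\label{them-A}
Let $\A$ be an abelian category with enough injectives, and let $\M_1=(\W_1,\F_1)$ be an injective cotorsion pair. Consider injective cotorsion pairs $\M_2=(\W_2,\F_2)$ and $\M_3=(\W_3,\F_3)$ satisfying
\[
\tag{$*$}\F_3\subseteq\F_1\qquad\text{and}\qquad\W_3\cap\F_1=\F_2 .
\]
\begin{enumerate}
\item The identity of $\A$ is a Quillen equivalence between $\M_1/\M_2$ and $\M_3$, and also between $\M_1/\M_3$ and $\M_2$.
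\item With left adjoints drawn on top, the diagram
\[
\begin{tikzcd}[column sep=6em]
\st{\F_2}\arrow[r,"\mathrm{inc}" description] &
\st{\F_1}\arrow[l,bend right=25,"E_2"']\arrow[l,bend left=25,"C_3"]\arrow[r,"E_3" description] &
\st{\F_3}\arrow[l,bend right=25,"C_2"']\arrow[l,bend left=25,"\mathrm{inc}"]
\end{tikzcd}
\]
is a recollement, and $C_2$ gives an equivalence $\st{\F_3}\to\st{(\W_2\cap\F_1)}$.
\item Conversely, every recollement with middle term $\st{\F_1}$ is equivalent to one of this form. The rule $\M_2\mapsto\st{\F_2}$ is a bijection from the injective cotorsion pairs with $\F_2\subseteq\F_1$ to the left admissible subcategories of $\st{\F_1}$. The rule $(\M_2,\M_3)\mapsto\st{\F_2}$ is a bijection from the couples satisfying $(*)$ to the admissible subcategories.
\end{enumerate}
\end{them}

The proof in~\cite{gillespie} begins with Becker's two localized model structures and their colocalization sequences, and glues these sequences by an isomorphism of functors. The converse is a separate argument. It sets up bijections between three kinds of thick subcategories and compares their orthogonals. It then turns the triangles of a torsion pair into two families of short exact sequences, and extends each family from $\F_1$ to $\A$.

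Gillespie returned to parts (1) and (2), in greater generality, in~\cite[Section~3]{gillespie-exact-rec} and~\cite[Section~3]{gillespie-mock}, again by way of localized model structures. The most elementary treatment of (2) that we know is that of Hu and Zhou~\cite[Theorem~3.8]{hu-zhou}, in extriangulated categories with both enough projectives and enough injectives. They construct the two sequences by hand and then glue them. Their theorem does not include (1) or (3).

\subsection{Complete resolutions and reflections}

Our proof rests on the identity
\[
H_n\Hom_\A(X,J)\;\cong\;\st{\Hom_\A(X,Z_nJ)}\;\cong\;\Ext^1_\A(X,Z_{n+1}J)
\]
for a complete injective resolution $J$. The right-hand term governs cotorsion pairs, the middle term governs adjoints, and the left-hand term has a long exact sequence in $X$. It follows that a monomorphism is a special preenvelope exactly when it is a reflection modulo injectives. This lets us describe the right halves of injective cotorsion pairs without mentioning the left halves (Proposition~\ref{prop-recognition}).

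With this description, the first bijection in (3) amounts to the fact that reflections compose, and the intermediate correspondences of~\cite{gillespie} are not needed. In (2), one displayed line replaces the gluing. Part (1) is then a corollary of (2). Model structures appear only in that corollary, and we need neither their triangulations nor Becker's colocalization sequences. The two results of~\cite{becker} that we use are proved here in a few lines each.

The ingredients have a history. The identity above is the usual computation of Tate cohomology, and Krause~\cite[Section~7]{krause} and J{\o}rgensen~\cite{jorgensen} used adjoint functors to produce Gorenstein approximations. For the thickness of classes defined by the vanishing of Tate cohomology, see also~\cite[Section~5]{estrada-gillespie}. The comparison of cotorsion pairs with torsion pairs in a stable category was developed by Beligiannis and Reiten~\cite[Chapters~V and~VI]{beligiannis-reiten}. The Frobenius case is in Saor\'in and \v{S}\v{t}ov\'i\v{c}ek~\cite[Section~3]{saorin-stovicek}, and a version for homotopy categories is in Nakaoka and Palu~\cite[Section~7]{nakaoka-palu}. Proposition~\ref{prop-recognition} belongs to this circle of ideas. We also use Salce's pullback trick~\cite{salce} and standard arguments on admissible subcategories from~\cite[\S1.4]{bbd}, all of which we write out. Our contribution is the reduction of all three parts of Theorem~\ref{them-A} to Lemma~\ref{lem-key}.

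Section~\ref{sec-prelim} fixes notation and lists the background that we quote. Section~\ref{sec-stable} proves the key lemma and the description of injective cotorsion pairs. Section~\ref{sec-rec} proves parts (2), (1) and (3) of Theorem~\ref{them-A}, in that order.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\A$ is an abelian category with enough injectives and $\I$ is its class of injective objects.

\subsection{Maps modulo injectives}

We write $[X,Y]$ for $\st{\Hom_\A(X,Y)}$. These are the morphism groups of an additive category $\st\A$, in which a class $\cS$ of objects spans a full subcategory $\st\cS$. An object $X$ is injective if and only if $[X,X]=0$. We call $\cS$ \emph{replete} if it is closed under isomorphisms in $\st\A$.

A \emph{reflection} of $X$ in $\cS$ is a map $X\to S_0$, with $S_0\in\cS$, such that $[S_0,S]\to[X,S]$ is bijective for all $S\in\cS$. \emph{Coreflections} are dual. The inclusion of $\st\cS$ into a larger full subcategory has a left adjoint precisely when every object of the latter has a reflection in $\cS$, and the reflections then form the unit.

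\subsection{Cotorsion pairs}

A \emph{cotorsion pair} is a pair of classes $(\W,\F)$ with $\W={}^\perp\F$ and $\F=\W^\perp$, where orthogonals refer to $\Ext^1_\A$. Both classes are closed under extensions and summands. The pair is \emph{complete} if each $X\in\A$ admits short exact sequences
\[
0\to X\to EX\to W\to 0,\qquad 0\to F\to CX\to X\to 0
\]
with $EX,F\in\F$ and $W,CX\in\W$. Any such $X\to EX$ is a \emph{special preenvelope}, and any such $CX\to X$ is a \emph{special precover}. We fix one of each, and decorate $E$ and $C$ in the same way as the pair.

A class in $\A$ is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences. An \emph{injective cotorsion pair} is a complete cotorsion pair $(\W,\F)$ with $\W$ thick and $\W\cap\F=\I$.

\subsection{Triangulated categories and recollements}

A \emph{thick} subcategory of a triangulated category is a full triangulated subcategory closed under retracts. It is \emph{left admissible} if its inclusion has a left adjoint, and \emph{admissible} if its inclusion has both adjoints. A \emph{recollement} is a sequence of exact functors $\T'\xrightarrow{i}\T\xrightarrow{q}\T''$, each having both adjoints, such that $i$ and the two adjoints of $q$ are fully faithful and $\ker q$ is the essential image of $i$.

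\begin{fact}\label{fact-tri}
We use the following standard facts.
\begin{enumerate}
\item The stable category of a Frobenius exact category is triangulated. Its suspension $\Sigma$ is the cosyzygy, and its exact triangles are, up to isomorphism, those induced by short exact sequences~\cite[Section~I.2]{happel}.
\item An adjoint of an exact functor is exact~\cite[Lemma~5.3.6]{neeman}.
\item Suppose a map $f$ has its cone in a thick subcategory $\cS$. By the long exact sequences, $\Hom(T,f)$ is bijective if $\Hom(T,\cS)=0$, and $\Hom(f,T)$ is bijective if $\Hom(\cS,T)=0$.
\end{enumerate}
\end{fact}

\subsection{Hovey's correspondence}

A \emph{Hovey triple} is a triple of classes $(\Q,\V,\R)$ such that $\V$ is thick and both $(\Q\cap\V,\R)$ and $(\Q,\V\cap\R)$ are complete cotorsion pairs. We identify an injective cotorsion pair $(\W,\F)$ with the triple $(\A,\W,\F)$. The next fact gives meaning to Theorem~\ref{them-A}(1), and is used only for that part.

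\begin{fact}\label{fact-hovey}
A Hovey triple determines a model structure $\M$ on $\A$ with cofibrant objects $\Q$, trivial objects $\V$ and fibrant objects $\R$. Its fibrations (resp.\ trivial fibrations) are the epimorphisms with kernel in $\R$ (resp.\ $\V\cap\R$). Two maps between objects of $\Q\cap\R$ are homotopic if and only if their difference factors through an object of $\Q\cap\V\cap\R$. So if this last class is $\I$, the canonical functor $\st{(\Q\cap\R)}\to\Ho(\M)$ is an equivalence. See~\cite[Theorem~2.2]{hovey} and~\cite[Corollary~3.4 and Proposition~4.4]{gillespie-exact}.
\end{fact}

As in~\cite{gillespie}, we do not assume that $\A$ has infinite limits or colimits. A Quillen adjunction is a Quillen equivalence exactly when its total right derived functor is an equivalence of categories~\cite[Proposition~1.3.13]{hovey-book}.

\section{Stable classes and injective cotorsion pairs}\label{sec-stable}

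\subsection{Stable classes}

\begin{definition}
Let $\cS$ be a class of objects of $\A$. An \emph{$\cS$-complex} is an exact complex $J$ of injectives whose cycles $Z_nJ$, $n\in\mathbb{Z}$, all lie in $\cS$. We call $\cS$ \emph{stable} if $\Ext^1_\A(\I,\cS)=0$ and every object of $\cS$ is a cycle of some $\cS$-complex.
\end{definition}

\begin{lemma}\label{lem-key}
Let $\cS$ be a stable class and put $\W={}^\perp\cS$.
\begin{enumerate}
\item $\W=\{X\in\A : [X,\cS]=0\}$, and this class is thick.
\item A monomorphism $X\to Y$ has its cokernel in $\W$ if and only if $[Y,S]\to[X,S]$ is bijective for all $S\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $\cS$-complex $J$ we have, naturally in $X$,
\[
H_n\Hom_\A(X,J)\;\cong\;[X,Z_nJ]\;\cong\;\Ext^1_\A(X,Z_{n+1}J).
\]
Indeed, all three groups are the cokernel of $\Hom_\A(X,J_{n+1})\to\Hom_\A(X,Z_nJ)$. For the third this holds because $J_{n+1}$ is injective. For the second it holds because, in addition, every map from an injective to $Z_nJ$ lifts to $J_{n+1}$, as $\Ext^1_\A(\I,Z_{n+1}J)=0$.

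So $X\in\W$ if and only if $[X,\cS]=0$, if and only if $\Hom_\A(X,J)$ is exact for every $\cS$-complex $J$. Now a short exact sequence $0\to X\to Y\to Z\to0$ gives a short exact sequence of complexes
\[
0\to\Hom_\A(Z,J)\to\Hom_\A(Y,J)\to\Hom_\A(X,J)\to0.
\]
If two of these are exact then so is the third, which proves (1). The first is exact if and only if the map from the second to the third is a homology isomorphism, which proves (2).
\end{proof}

\subsection{Recognizing injective cotorsion pairs}

\begin{proposition}\label{prop-recognition}
A class $\F$ is the right half of an injective cotorsion pair if and only if it is stable and replete and every object of $\A$ has a reflection in $\F$. In that case special preenvelopes are reflections, and $\F$ is closed under cokernels of monomorphisms between its objects.
\end{proposition}

\begin{proof}
Let $(\W,\F)$ be an injective cotorsion pair. We begin with the last assertion, which is a case of~\cite[Corollary~1.1.13]{becker}. Let $F\subseteq G$ be objects of $\F$, and let $\xi\colon 0\to G/F\to B\to W\to0$ be an extension with $W\in\W$. The kernel $K$ of the epimorphism $CB\to B\to W$ lies in the thick class $\W$, and $\xi$ is the pushout of $0\to K\to CB\to W\to0$ along the induced map $K\to G/F$. This map lifts to $G$ since $\Ext^1_\A(K,F)=0$. So $\xi$ comes from $\Ext^1_\A(W,G)=0$, and $G/F\in\F$.

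In particular each $F\in\F$ embeds in an injective with cokernel in $\F$. It is also a quotient of an injective with kernel in $\F$, because $CF\in\W\cap\F=\I$. Splicing such sequences, and using $\I\subseteq\W$, we see that $\F$ is stable. The functors $\Ext^1_\A(W,-)$ vanish on injectives and so are defined on $\st\A$. Hence $\F$ is closed under retracts in $\st\A$, and in particular is replete. Special preenvelopes are reflections by Lemma~\ref{lem-key}(2).

Conversely, suppose $\F$ has the three properties. The class $\W={}^\perp\F$ contains $\I$, and it is thick by Lemma~\ref{lem-key}(1). Let $r\colon X\to F$ be a reflection of an object $X$. Choosing an embedding $X\to I$ into an injective and replacing $F$ by $F\oplus I$, we may assume that $r$ is monic. By Lemma~\ref{lem-key}(2) we have $F/X\in\W$, so $r$ is a special preenvelope.

By stability there is an exact sequence $0\to F'\to I'\to F\to0$ with $I'\in\I$ and $F'\in\F$. Let $P\subseteq I'$ be the preimage of $X$. Then $I'/P\cong F/X$, so $P\in\W$ by thickness, and $0\to F'\to P\to X\to0$ gives a special precover.

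If $X\in\W^\perp$ then $r$ splits, so the identity of $F/X$ factors through $F$. Since $[\W,\F]=0$, the object $F/X$ is injective, and $X\in\F$ by repleteness. Thus $\F=\W^\perp$, and $(\W,\F)$ is a complete cotorsion pair. Finally $\I\subseteq\W\cap\F$, and equality holds because $[\W,\F]=0$.
\end{proof}

\subsection{Nested pairs}

Let $(\W,\F)$ be an injective cotorsion pair. Stability makes the extension closed class $\F$ a Frobenius exact category with projective-injective objects $\I$. So $\st\F$ is triangulated by Fact~\ref{fact-tri}(1).

\begin{lemma}\label{lem-nested}
Let $(\W',\F')$ be a second injective cotorsion pair, with $\F'\subseteq\F$.
\begin{enumerate}
\item An object $X\in\A$ lies in $\W'$ if and only if $EX$ does. In particular, $X\in\W$ if and only if $EX\in\I$.
\item $\st{\F'}$ is left admissible in $\st\F$, with left adjoint $E'$.
\item Let $X\in\F$. Then $X\to E'X$ has its cone in $\W'\cap\F$. The map $C'X\to X$ has its cone in $\F'$ and is a coreflection in $\W'\cap\F$.
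\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $\W'$ is thick and $EX/X\in\W\subseteq\W'$. For the second claim take $\W'=\W$.

(2) The class $\F'$ is closed under extensions, under retracts in $\st\A$, and, being stable, under $\Sigma^{\pm1}$. So $\st{\F'}$ is thick, and Proposition~\ref{prop-recognition} provides the adjoint.

(3) Both $E'X/X$ and $C'X$ lie in $\F$, the first as a cokernel and the second as an extension. So the two approximation sequences give exact triangles in $\st\F$, and the cones are as stated. Since $[\W',\F']=0$, Fact~\ref{fact-tri}(3) shows that $C'X\to X$ is a coreflection.
\end{proof}

\section{Recollements and Quillen equivalences from cotorsion pairs}\label{sec-rec}

\subsection{The recollement of three cotorsion pairs}

\begin{theorem}\label{them-rec}
Let $\M_1,\M_2,\M_3$ be injective cotorsion pairs satisfying $(*)$. Then the diagram in Theorem~\ref{them-A}\textup{(2)} is a recollement, and $C_2$ and $E_3$ restrict to inverse equivalences between $\st{\F_3}$ and $\st{(\W_2\cap\F_1)}$.
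\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem-nested} to $\F_2,\F_3\subseteq\F_1$. The inclusions of $\st{\F_2}$ and $\st{\F_3}$ have left adjoints $E_2$ and $E_3$. Because $\W_3\cap\F_1=\F_2$, the first inclusion has right adjoint $C_3$, and the kernel of $E_3$ is $\st{\F_2}$.

Let $G\in\F_3$ and $X\in\F_1$. Both $C_2G\to G$ and $X\to E_3X$ have their cones in $\F_2$. We have $[\W_2,\F_2]=0$, and also $[\F_2,\F_3]=0$ since $\F_2\subseteq\W_3$. So Fact~\ref{fact-tri}(3) gives natural bijections
\[
[C_2G,X]\xrightarrow{\ \cong\ }[C_2G,E_3X]\xleftarrow{\ \cong\ }[G,E_3X],
\]
and $C_2$ is left adjoint to $E_3$.

By the same fact, $C_2G\to G$ is a reflection in $\F_3$, and for $X\in\W_2\cap\F_1$ the map $X\to E_3X$ is a coreflection in $\W_2\cap\F_1$. This gives natural isomorphisms $E_3C_2G\cong G$ and $X\cong C_2E_3X$, and hence the stated equivalence. In particular $C_2\colon\st{\F_3}\to\st{\F_1}$ is fully faithful. The inclusions are exact, and so are the other four functors by Fact~\ref{fact-tri}(2).
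\end{proof}

\begin{remark}
Given $\F_2,\F_3\subseteq\F_1$, it is also part of~\cite[Theorem~4.6]{gillespie} that $(*)$ is equivalent to
\[
\W_2\cap\W_3=\W_1\qquad\text{and}\qquad\F_2\subseteq\W_3.
\]
Assume $(*)$. By Lemma~\ref{lem-nested}(1), we have $X\in\W_2\cap\W_3$ if and only if $E_1X$ lies in $\W_2\cap\W_3\cap\F_1=\W_2\cap\F_2=\I$, that is, if and only if $X\in\W_1$. The other implication goes as in~\cite{gillespie}. If $X\in\W_3\cap\F_1$, then $E_2X/X\in\W_2\cap\W_3=\W_1$, so $X$ is a summand of $E_2X\in\F_2$.
\end{remark}

\subsection{The Quillen equivalences}

The model structures in Theorem~\ref{them-A}(1) are those of~\cite[Proposition~1.4.2]{becker}. For completeness we prove that they exist. The idea of obtaining thickness from the exact triangles of $\st\F$ is Becker's.

\begin{proposition}[Becker]\label{prop-becker}
Let $\M=(\W,\F)$ and $\M'=(\W',\F')$ be injective cotorsion pairs with $\F'\subseteq\F$, and put $\V=\{X\in\A : EX\in\F'\}$. Then $\M/\M':=(\W',\V,\F)$ is a Hovey triple, with $\W'\cap\V=\W$ and $\V\cap\F=\F'$.
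\end{proposition}

\begin{proof}
Since $E\colon\st\A\to\st\F$ is left adjoint to the inclusion, $\V$ is independent of the chosen preenvelopes, is closed under summands, and meets $\F$ in $\F'$. By Lemma~\ref{lem-nested}(1), we have $X\in\W'\cap\V$ if and only if $EX\in\W'\cap\F'=\I$, that is, if and only if $X\in\W$.

It remains to check two out of three. Push an exact sequence $0\to X\to Y\to Z\to0$ out along $X\to EX$ to get $0\to EX\to P\to Z\to0$, where $P/Y\cong EX/X\in\W$. Since $EP/P\in\W$ and $EP/EX\in\F$, both $Y\to EP$ and $Z\cong P/EX\to EP/EX$ are special preenvelopes. So $EX$, $EY$ and $EZ$ are the vertices of an exact triangle in $\st\F$, and the claim follows because $\st{\F'}$ is thick.
\end{proof}

\begin{corollary}\label{cor-quillen}
Assume $(*)$ and let $\{i,j\}=\{2,3\}$. Then the identity $\M_i\to\M_1/\M_j$ is a right Quillen equivalence.
\end{corollary}

\begin{proof}
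The identity preserves fibrations since $\F_i\subseteq\F_1$, and trivial fibrations since $\I\subseteq\F_j$. Its right derived functor sends $G\in\F_i$ to $G$. In $\Ho(\M_1/\M_j)$ the trivial fibration $C_jG\to G$ is an isomorphism, and it is natural because maps lift to special precovers. So Fact~\ref{fact-hovey} identifies the derived functor with
\[
C_j\colon\st{\F_i}\longrightarrow\st{(\W_j\cap\F_1)}.
\]
For $j=2$ this is the equivalence of Theorem~\ref{them-rec}. For $j=3$ it is the coreflection of $\st{\F_2}$ in itself, which is isomorphic to the identity.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{them-converse}
Fix an injective cotorsion pair $\M_1=(\W_1,\F_1)$.
\begin{enumerate}
\item The rule $\M_2\mapsto\st{\F_2}$ is a bijection from the injective cotorsion pairs with $\F_2\subseteq\F_1$ to the left admissible subcategories of $\st{\F_1}$.
\item The rule $(\M_2,\M_3)\mapsto\st{\F_2}$ is a bijection from the couples of injective cotorsion pairs satisfying $(*)$ to the admissible subcategories of $\st{\F_1}$.
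\item Every recollement $\T'\xrightarrow{i}\st{\F_1}\xrightarrow{q}\T''$ is, up to equivalences of its outer terms, the recollement of such a couple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The rule is well defined by Lemma~\ref{lem-nested}(2). It is injective because a cotorsion pair is determined by its right half. Let $\st\cS$ be left admissible. The class $\F_1$ is replete and stable, and $\cS$ is closed under isomorphisms and $\Sigma^{\pm1}$ in $\st{\F_1}$, so $\cS$ too is replete and stable. For $X\in\A$, the reflection $X\to E_1X$ followed by a reflection of $E_1X$ in $\cS$ is a reflection of $X$ in $\cS$. So $({}^\perp\cS,\cS)$ is an injective cotorsion pair by Proposition~\ref{prop-recognition}.

(2) The rule is well defined by Theorem~\ref{them-rec}. It is injective because $(*)$ and Lemma~\ref{lem-nested}(1) give $\W_3=\{X : E_1X\in\F_2\}$. Let $\st{\F_2}$ be an admissible subcategory. Part (1) provides $\M_2$. The class
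\[
\F_3=\{Y\in\F_1 : [\F_2,Y]=0\}
\]
spans a thick subcategory of $\st{\F_1}$. For $X\in\F_1$, complete its coreflection in $\F_2$ to an exact triangle $S\to X\to Y\to\Sigma S$. Applying $[F,-]$ for all $F\in\F_2$ shows that $Y\in\F_3$, and then $X\to Y$ is a reflection in $\F_3$ by Fact~\ref{fact-tri}(3). So part (1) provides $\M_3=(\W_3,\F_3)$. Finally $(*)$ holds, since by Lemma~\ref{lem-key}(1)
\[
X\in\W_3\iff[X,\F_3]=0\iff Y\cong0\text{ in }\st{\F_1}\iff X\in\F_2 .
\]

(3) The essential image of $i$, which is $\ker q$, is admissible. Let $(\M_2,\M_3)$ be the couple given by (2), so that $i$ is an equivalence $\T'\to\st{\F_2}$. The right adjoint $\rho$ of $q$ takes values in $\F_3$, because $q$ kills $\F_2$. As $\rho$ is fully faithful, $q$ inverts the unit $X\to\rho qX$. So the unit has its cone in $\F_2$, and is therefore a reflection in $\F_3$. Hence $\rho q\cong E_3$, and $\rho$ is an equivalence $\T''\to\st{\F_3}$. These two equivalences identify $i$ with the inclusion and $q$ with $E_3$, and so they identify the adjoints as well.
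\end{proof}

Corollary~\ref{cor-quillen}, Theorem~\ref{them-rec} and Theorem~\ref{them-converse} are the three parts of Theorem~\ref{them-A}. The version for projective cotorsion pairs~\cite[Theorem~4.7]{gillespie}, together with its converse, follows by passing to the opposite category.

\begin{thebibliography}{99}

\bibitem{becker} H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{bbd} A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{beligiannis-reiten} A.~Beligiannis and I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{estrada-gillespie} S.~Estrada and J.~Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.

\bibitem{gillespie-exact} J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

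\bibitem{gillespie} J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911; arXiv:1210.0196.

\bibitem{gillespie-exact-rec} J.~Gillespie, \emph{Exact model structures and recollements}, J. Algebra \textbf{458} (2016), 265--306; arXiv:1310.7530.

\bibitem{gillespie-mock} J.~Gillespie, \emph{Models for mock homotopy categories of projectives}, arXiv:1412.4082.

\bibitem{happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser., vol.~119, Cambridge University Press, 1988.

\bibitem{hovey-book} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem{hovey} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{hu-zhou} Y.~Hu and P.~Zhou, \emph{Recollements arising from cotorsion pairs on extriangulated categories}, arXiv:1912.05928.

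\bibitem{jorgensen} P.~J{\o}rgensen, \emph{Existence of Gorenstein projective resolutions and Tate cohomology}, J. Eur. Math. Soc. \textbf{9} (2007), 59--76.

\bibitem{krause} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{nakaoka-palu} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

\bibitem{neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol.~148, Princeton University Press, 2001.

\bibitem{salce} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979), 11--32.

\bibitem{saorin-stovicek} M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

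\end{thebibliography}

\end{document}
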